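\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\DQ}{\mathrm{DQ}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{R\mathcal Hom}
\newcommand{\ot}{\otimes}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf Derived Quivers and the Six Operations\\[3pt] over an Arrangement of Subspaces}

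\bigskip
{\bf Abstract}
\end{center}

{\small Khoroshkin and Varchenko attached $D$-modules to quivers of a hyperplane arrangement and computed several operations on them by linear algebra. We obtain such a description of the derived category and of all six operations, for arrangements of complex linear subspaces of any dimensions. A derived quiver has a graded vector space for each subspace and a linear map for each pair of subspaces. For non-resonant exponents, derived quivers up to homotopy are equivalent to the constructible complexes whose local systems are given by logarithmic connections with constant residues. Hence this category, with its tensor product, internal Hom and duality, depends only on the poset of subspaces and their dimensions. We deduce finite complexes for all Ext groups, and explicit residues for the Gauss--Manin connections of any linear map in every degree.\par}

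{\small\tableofcontents}

\section{Introduction}

{\bf 1}. Many invariants of an arrangement of complex subspaces can be read from the poset of intersections and their dimensions. This is so for the cohomology of the complement \cite{GM}, for its rational homotopy type \cite{DP,Y} and, in the case of hyperplanes, for the cohomology of non-resonant local systems \cite{ESV}. Khoroshkin and Varchenko \cite{KV}, continuing \cite{Kh,KhS}, set out to do the same for sheaf theory. They encoded perverse sheaves on a hyperplane arrangement by quivers, and translated into linear algebra duality, extension from open sets, specialization and the Fourier transform. For central arrangements and maps close to zero they also computed cohomology.

The basic operations of sheaf theory lead out of their category. A tensor product or a direct image of perverse sheaves is a complex, and the images of flats under a linear map are subspaces of arbitrary dimensions. Here we construct a category of quivers that is closed under all six operations, and identify it with a full subcategory of the constructible derived category.

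\bigskip
{\bf 2}. For subspaces $X,Y$ of a finite-dimensional complex vector space $U$ put
$$c(X,Y)=\dim Y-\dim(X\cap Y).$$
Say that $Y$ is \emph{between} $X$ and $Z$ if $c(X,Y)+c(Y,Z)=c(X,Z)$. A \emph{derived quiver} $\cV$ consists of finite-dimensional graded spaces $V_X$, almost all zero, and maps $A_{YX}:V_X\to V_Y$ of degree $1-2c(X,Y)$, such that
\begin{equation}\label{MC}
\sum_{Y\text{ between }X\text{ and }Z}A_{ZY}A_{YX}=0\qquad\text{for all }X,Z .
\end{equation}
The case $X=Y$ is included, so each $V_X$ is a complex. We attach to $\cV$ a finite complex $E\cV$ of free $D$-modules on $U$. Its de Rham complex is denoted by $\cQ\cV$.

\medskip\noindent
{\it Example 1.1}. Let $U=\CC$. A derived quiver is a pair of complexes $V_U,V_0$ with maps $A_{0U},A_{U0}$ of degrees $1,-1$ which anticommute with the differentials. If $V_U$ and $V_0$ lie in degrees $-1$ and $0$, then $E\cV$ resolves the module generated by $v\in V_U$, $u\in V_0$ with relations $\partial v=A_{0U}v$, $zu=-A_{U0}u$.

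\medskip\noindent
{\it Example 1.2}. Let $U=\CC^2$. Take $V_U=\CC$ in degree $0$, $V_0=\CC$ in degree $3$, and $A_{U0}=1$. Then $\cQ\cV$ is the derived direct image of the constant sheaf from $\CC^2\setminus0$. The arrow here joins subspaces whose dimensions differ by two.

\medskip
The \emph{exponents} of $\cV$ are the eigenvalues of $A_{XY}A_{YX}$ on the cohomology of $V_X$, for all pairs in which one subspace is a hyperplane of the other. Fix a $\mathbb Q$-vector subspace
\begin{equation}\label{nonres}
\fa\subset\CC,\qquad 1\notin\fa .
\end{equation}
Let $\cC$ be a finite set of subspaces of $U$ closed under intersection. Let $\DQ_\fa(\cC)$ be the homotopy category of derived quivers supported on $\cC$ with exponents in $\fa$. Let $D_\fa(\cC)$ be the category of bounded complexes of sheaves on the union of $\cC$ whose cohomology sheaves on each stratum are given by connections $d-\sum B_H\,d\log f_H$, where the $B_H$ are constant matrices with eigenvalues in $\fa$ (Section \ref{sec:constr}).

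\begin{main}
The functor $\cQ$ is an equivalence $\DQ_\fa(\cC)\to D_\fa(\cC)$. On derived quivers with exponents in $\fa$ it commutes with Verdier duality, $\ot$, $\RHom$, and with $Rf_*,Rf_!,f^*,f^!$ for every linear map $f$.
\end{main}

On quivers, the last four operations follow one rule. Move each $V_X$ to the image or preimage of $X$, shift its grading for $f_!$ and $f^!$, and erase the arrows that no longer have the right degree.

\medskip\noindent
{\it Example 1.3}. The cohomology of $U$ with coefficients in $\cQ\cV$ is computed by $\bigoplus V_X$ with differential $\sum_{Y\subset X}A_{YX}$. The cohomology with compact support is computed by $\bigoplus V_X[-2\dim X]$ with differential $\sum_{Y\supset X}A_{YX}$.

\bigskip
{\bf 3}. The category $\DQ_\fa(\cC)$ is defined by the poset $\cC$ and the dimensions alone. So the same is true of $D_\fa(\cC)$, with its tensor product, internal Hom, duality and perverse $t$-structure (Corollary \ref{cor:comb}). This holds although the poset does not determine the fundamental groups of the strata \cite{R}.

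For $\fa=0$ we get all constructible complexes with unipotent local systems on the strata. For general $\fa$ the category contains all rank one local systems on strata with monodromy in $\exp(2\pi i\fa)$. Every finitely generated torsion-free subgroup of $\CC^*$ lies in such a group: let $\fa$ be spanned by logarithms of a basis. Thus whatever can be built from such local systems by linear maps and the six operations is described by finitely many matrices. Section \ref{sec:appl} spells this out for Gauss--Manin connections, intermediate extensions and Ext groups, also on affine arrangements.

\bigskip
{\bf 4}. Condition \eqref{nonres} excludes nonzero rational exponents. Small ones are covered by Theorem \ref{thm:small}, with a bound that does not depend on the dimensions of the $V_X$. Some restriction is necessary.

\medskip\noindent
{\it Example 1.4}. In Example 1.1 take one-dimensional spaces and $A_{0U}=A_{U0}=1$. The quiver is simple, but the module has composition factors $\mathcal O$ and the delta module. So it has a nonzero morphism to or from $\mathcal O$, which does not come from quivers.

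\medskip
We do not describe the resonant case. In particular, nothing here decides whether the first cohomology of a rank one local system of finite order is combinatorial; see \cite{Su} for that question. The non-resonance conditions of \cite{KV} have a different form from ours and allow some rational exponents that are not small.

\bigskip
{\bf 5}. For hyperplane arrangements and quivers of the kind used in \cite{KV}, our $E\cV$ is, up to signs, the free resolution constructed there. Its idea is credited in \cite{KV} to Schechtman. The central element and the trace argument of Lemma \ref{lem:theta}, and the quiver of Section \ref{sec:aomoto}, also come from \cite{KV}. The main new points are a strict composition law for maps between Koszul complexes (Lemma \ref{lem:K}), and an induction in which non-resonance is inherited at each restriction or projection (Proposition \ref{prop:step} and Theorem \ref{thm:step}).

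Perverse sheaves with arbitrary monodromy have quiver descriptions for normal crossings \cite{GGM,Z} and for complexified real hyperplane arrangements \cite{KS}; the latter uses the real face poset. Gauss--Manin connections with constant residues were found for discriminantal arrangements in \cite{SV} and for projections along a line in \cite{Ha,AH}. Derived quivers are twisted complexes in the sense of \cite{BK}, but they are not required to be one-sided, and this is what allows non-unipotent monodromy. The underlying graded category is a Borel--Moore convolution algebra as in \cite{CG}. It is also the algebra of a metric space used in magnitude homology \cite{AI}. Lemma \ref{lem:K} is a linear analogue of formality theorems for complex Lagrangians, cf.\ \cite{M}.

\bigskip
{\bf 6}. Section 2 fixes notation for arrangements. Section 3 develops the linear algebra, and Section 4 relates it to $D$-modules. The main theorems and their applications are stated in Section 5. The proofs occupy Section 6.

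\section{Arrangements}

\subsection{The category of subspaces}
Let $\dim U=N$. Put $d(X,Y)=c(X,Y)+c(Y,X)\le N$, so that $2c(X,Y)=d(X,Y)+\dim Y-\dim X$. Call $X,Y$ \emph{adjacent} if $d(X,Y)=1$. We have
\begin{equation}\label{triangle}
c(X,Y)+c(Y,Z)-c(X,Z)=\dim\frac{Y}{X\cap Y+Y\cap Z}+\dim\frac{X\cap Z}{X\cap Y\cap Z}\ \ge0 .
\end{equation}
Thus $Y$ is between $X$ and $Z$ exactly when $d(X,Y)+d(Y,Z)=d(X,Z)$, and then $X\cap Z\subset Y\subset X+Z$. Taking images or preimages under a linear map does not increase $c$.

Let $\cE(U)$ be the graded linear category whose objects are the subspaces of $U$, with one basis morphism $e_{YX}:X\to Y$ of degree $2c(X,Y)$. The product $e_{ZY}e_{YX}$ is $e_{ZX}$ if $Y$ is between $X$ and $Z$, and zero otherwise. Since $e_{YX}$ factors through $X\cap Y$, the morphisms between adjacent subspaces generate $\cE(U)$.

\subsection{Constructible complexes}\label{sec:constr}
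An \emph{arrangement} is a finite set $\cC$ of subspaces closed under intersection. Its strata are the sets $X^\circ$, where $X\in\cC$ and $X^\circ$ is the complement in $X$ of the smaller members of $\cC$. A local system on $X^\circ$ \emph{has constant residues} $B_H$ if it is isomorphic to the sheaf of horizontal sections of a flat connection
\begin{equation}\label{conn}
d-\sum_H B_H\,d\log f_H,\qquad B_H\in\operatorname{End}W,
\end{equation}
on the trivial bundle with finite-dimensional fiber $W$. Here $H=\{f_H=0\}$ runs over the members of $\cC$ that are hyperplanes in $X$.

Let $D^b_c(U)$ be the derived category of algebraically constructible complexes of complex vector spaces. Its full subcategory $D_\fa(\cC)$ consists of the complexes that vanish outside the union of $\cC$ and whose cohomology sheaves on each stratum have constant residues with eigenvalues in $\fa$.

\section{Derived quivers}

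\subsection{The homotopy category}
From now on a \emph{quiver} is a derived quiver. For $\cV=\{V_X,A_{YX}\}$ and $\cW=\{W_X,A'_{YX}\}$ put
\begin{equation}\label{hom}
\Hom^m(\cV,\cW)=\bigoplus_{X,Y}\Hom^{m-2c(X,Y)}(V_X,W_Y).
\end{equation}
The composition is $(\chi*\psi)_{ZX}=\sum\chi_{ZY}\psi_{YX}$, summed over $Y$ between $X$ and $Z$. Relation \eqref{MC} reads $A*A=0$, so $\psi\mapsto A'*\psi-(-1)^m\psi*A$ is a differential. Shifts and cones are given by the usual formulas. Therefore the homotopy category $\DQ(U)$ is triangulated, and a subquiver and its quotient give a distinguished triangle.

\subsection{Pure quivers and exponents}
A quiver is \emph{pure} if each $V_X$ lies in degree $-\dim X$. Then only arrows between adjacent subspaces can be nonzero, and \eqref{MC} is a condition on pairs with $d(X,Z)=2$. Pure quivers supported on the flats of a central hyperplane arrangement are the quivers of \cite[\S3.1]{KV}.

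\begin{lemma}\label{lem:pure}
{\rm(i)} If all complexes $V_X$ are acyclic, then $\cV=0$ in $\DQ(U)$.

{\rm(ii)} The spaces $H^{m-\dim X}(V_X)$, with the maps induced by the arrows between adjacent subspaces, form a pure quiver $H^m\cV$, functorially on $\DQ(U)$. The quiver $\cV$ is an iterated extension of the $H^m\cV[-m]$.

{\rm(iii)} The exponents of the cone of a morphism $\cV\to\cW$ are among those of $\cV$ and $\cW$.
\end{lemma}

So the quivers with exponents in $\fa$ form triangulated categories $\DQ_\fa(\cC)\subset\DQ_\fa(U)$.

For adjacent $X,Y$ we call $A_{XY}A_{YX}$ the \emph{loop} at $X$ through $Y$. An \emph{interval} $[Z_1,Z_2]$ is the set of all subspaces $Y$ with $Z_1\subset Y\subset Z_2$. For $X$ in an interval $I$, let $\Theta^I_X$ be the sum of the loops at $X$ through members of $I$.

\begin{lemma}\label{lem:theta}
Let $\cV$ be pure. Then $\Theta_X^I$ commutes with each of its summands. Let $X\in J\subset I$, with $J$ an interval. If the exponents of $\cV$ lie in $\fa$, so do the eigenvalues of $\Theta_X^I-\Theta_X^J$. If $\cV$ is supported on $n$ subspaces and its exponents have modulus at most $\rho$, these eigenvalues have modulus at most $2n\rho$.
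\end{lemma}

\subsection{Operations}\label{sec:ops}
Let $f:U\to U'$ be linear, $\cV$ a quiver on $U$, and $\cW$ a quiver on $U'$. Put
\begin{align*}
(f_*\cV)_{X'}&=\bigoplus_{fX=X'}V_X,&
(f_!\cV)_{X'}&=\bigoplus_{fX=X'}V_X[2\dim X'-2\dim X],\\
(f^*\cW)_{X}&=\bigoplus_{f^{-1}X'=X}W_{X'},&
(f^!\cW)_{X}&=\bigoplus_{f^{-1}X'=X}W_{X'}[2\dim X-2\dim X'].
\end{align*}
The degree of an old arrow, or of a component of a morphism, is now at most the degree prescribed for its new position. We \emph{keep} it if the two are equal, and replace it by zero otherwise. Explicitly, a map from the vertex $X$ to the vertex $Y$ is kept by $f_*,f^*$ if $c(X,Y)$ is unchanged, and by $f_!,f^!$ if $c(Y,X)$ is unchanged.

By \eqref{triangle} this rule respects the product $*$, so it defines dg functors. In a succession of these operations a map is kept exactly when its degree is right at the end. In particular the four constructions respect composition of linear maps.

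The dual quiver has $(\DD\cV)_X=V_X^\vee[2\dim X]$ and arrows $\lambda\mapsto-(-1)^{\deg\lambda}\lambda A_{YX}$. We have $\DD^2\simeq\mathrm{id}$, $f_!\simeq\DD f_*\DD$ and $f^*\simeq\DD f^!\DD$. The quiver $\cV\boxtimes\cW$ on $U\oplus U'$ has $V_X\ot W_{X'}$ at $X\oplus X'$ and arrows $A\ot1+1\ot A'$, with the Koszul sign rule. For $U=U'$ and the diagonal $\Delta$ put
$$\cV\ot\cW=\Delta^*(\cV\boxtimes\cW),\qquad \mathcal Hom(\cV,\cW)=\Delta^!(\DD\cV\boxtimes\cW).$$

\subsection{Elementary steps}\label{sec:steps}
An \emph{elementary step} $F$ is one of the following two functors.
\begin{itemize}
\item[(R)] $F=i^!$, where $i$ is the inclusion of a hyperplane $U'=\{z=0\}$. Put $X'=X\cap U'$, and call $X$ \emph{tangent} if $X\subset U'$.
\item[(P)] $F=p_*$, where $p:U\to U'=U/\CC\xi$ and $\xi\ne0$. Put $X'=pX$, and call $X$ \emph{tangent} if $\xi\in X$.
\end{itemize}
The other subspaces are \emph{transversal}. For a pure quiver and a tangent subspace $P$, let $S_P$ be the sum of the loops at $P$ through transversal subspaces.

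\begin{proposition}\label{prop:step}
Let $\cV$ have exponents in $\fa$. Then the exponents of $F\cV$, and the eigenvalues of the operators $S_P$ of all $H^m\cV$, lie in $\fa$. If instead $\cV$ is supported on $n$ subspaces and has exponents of modulus at most $\rho$, all these numbers have modulus at most $2n\rho$.
\end{proposition}

\subsection{The Aomoto quiver}\label{sec:aomoto}
Take a flat connection \eqref{conn} on $X^\circ$. The algebra $OS$ generated by the forms $\omega_H=d\log f_H$ has the Brieskorn decomposition $\bigoplus OS_Y$, indexed by the intersections $Y$ of the hyperplanes $H$. Let $\iota$ be contraction with the Euler field, so that $\iota\omega_H=1$. Put $\Omega=\sum\omega_H\ot B_H$. Following \cite[\S3.6]{KV}, place $\cA_Y=OS_Y\ot W$ in degree $-\dim Y$, and take as arrows the components of $\Omega\wedge\cdot+\iota$.

\begin{proposition}\label{prop:aomoto}
The collection $\cA$ is a pure quiver, whose loop at $X$ through $H$ is $B_H$. If the eigenvalues of the $B_H$ lie in $\fa$, so do the exponents of $\cA$. If they have modulus at most $\rho$, the exponents have modulus at most $2|\cC|\rho$.
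\end{proposition}

\section{Complexes of quiver $D$-modules}

\subsection{Koszul complexes}
Let $D$ be the Weyl algebra of $U$, with linear coordinates $z_i$ and dual vectors $\partial_i$. For $X\subset U$ consider the graded commutative algebra
$$\Lambda_X=\textstyle\bigwedge X^*\ot\bigwedge X^\perp .$$
Its generators are the restrictions $df$ to $X$ of $f\in U^*$, of degree $1$, and elements $\theta_f$ for $f\in X^\perp$, of degree $-1$. For $\xi\in U$ let $\kappa_\xi$ be the odd derivation with $\kappa_\xi\theta_f=f(\xi)$ and $\kappa_\xi df=0$. Put $K_X=D\ot\Lambda_X$, with differential
\begin{equation}\label{delta}
\delta(Q\ot a)=\sum_i Q\partial_i\ot dz_i\,a+\sum_i Qz_i\ot\kappa_{\partial_i}a .
\end{equation}
It does not depend on the coordinates. In coordinates adapted to $X$ it is the Koszul resolution of $D/(DX+DX^\perp)$, placed in degree $\dim X$.

Let $Y\subset X$ have codimension $k$. Let $r_{YX}:\Lambda_X\to\Lambda_Y$ be the algebra map with $df\mapsto df$, $\theta_f\mapsto\theta_f$. Choose $\xi_1,\dots,\xi_k\in X$ and $f_1,\dots,f_k\in Y^\perp$ with $f_i(\xi_j)=\delta_{ij}$, and put
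$$g_{XY}(b)=\prod_{i=1}^k(df_i\,\kappa_{\xi_i})\,\tilde b\qquad(b\in\Lambda_Y),$$
where $\tilde b$ is a lift of $b$ to $\bigwedge X^*\ot\bigwedge Y^\perp$. The result lies in $\Lambda_X$ and does not depend on the lift. It does not depend on the other choices, because the product equals $(\sum df_i\kappa_{\xi_i})^k/k!$.

Both maps are even and commute with all $df$ and $\kappa_\xi$, hence with $\delta$. Also $g_{XY}(b\,r_{YX}a)=g_{XY}(b)\,a$. For arbitrary $X,Y$ put
$$\varphi_{YX}=g_{Y,X\cap Y}\,r_{X\cap Y,X}:\ K_X\to K_Y .$$
All these constructions take direct sums of spaces to tensor products. For $U=\CC$,
\begin{equation}\label{dimone}
\Lambda_U=\langle1,dz\rangle,\quad\Lambda_0=\langle1,\theta_z\rangle,\qquad
r:1\mapsto1,\ dz\mapsto0,\qquad g:\theta_z\mapsto dz,\ 1\mapsto0 .
\end{equation}

\begin{lemma}\label{lem:K}
The rule $X\mapsto K_X$, $e_{YX}\mapsto\varphi_{YX}$ is a faithful functor from $\cE(U)$ to complexes of $D$-modules and graded chain maps.
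\end{lemma}

\subsection{The functor $E$}
For a quiver $\cV$ put $E\cV=\bigoplus_XV_X\ot K_X$, with differential
$$v\ot k\ \longmapsto\ (-1)^{\deg v}v\ot\delta k+\sum_YA_{YX}v\ot\varphi_{YX}k .$$
By Lemma \ref{lem:K} this is a complex, and $\psi\mapsto\sum\psi_{YX}\ot\varphi_{YX}$ makes $E$ a dg functor.

\begin{proposition}\label{prop:pure}
Let $\cV$ be pure. Then $E\cV$ has cohomology only in degree $0$, and $H^0E\cV$ is holonomic with characteristic cycle $\sum\dim V_X\,[T_X^*U]$. Away from the proper subspaces in the support of $\cV$, it is the connection \eqref{conn} with $W=V_U$ and $B_H=A_{UH}A_{HU}$. For any quiver, $H^mE\cV\simeq H^0E(H^m\cV)$.
\end{proposition}

\subsection{Comparison of operations}
For a bounded complex $M$ of free modules of finite rank, the dual is $\DD M=\Hom_D(M,D)[N]$, made into a left module by $z_i\mapsto z_i$, $\partial_i\mapsto-\partial_i$.

\begin{proposition}\label{prop:dual}
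For all quivers there are natural isomorphisms $E\DD\cV\simeq\DD E\cV$ and $E(\cV\boxtimes\cW)\simeq E\cV\boxtimes E\cW$.
\end{proposition}

The $D$-module operations corresponding to elementary steps are $F^DM=(M/zM)[-1]$ in case (R) and $F^DM=M/\xi M$ in case (P).

\begin{theorem}\label{thm:step}
There is a natural morphism $\alpha:E(F\cV)\to F^D(E\cV)$. It is a quasi-isomorphism if no operator $S_P$ of any $H^m\cV$ has a nonzero integer eigenvalue.
\end{theorem}

\section{Quiver constructible complexes}

\subsection{The equivalence}
We use the Riemann--Hilbert correspondence in the following form \cite[Ch.\ 6, 7]{HTT}. Regular holonomic complexes are stable under cones, duality, external products, direct images, and the shifted inverse images $f^\dagger=Lf^*[\dim U-\dim U']$, where $f:U\to U'$. The de Rham functor is an equivalence from them to constructible complexes and takes modules to perverse sheaves. It takes the last four operations to $\DD$, $\boxtimes$, $Rf_*$ and $f^!$. Put $\cQ=DR\circ E$. Note that $DR(K_X)\simeq\CC_X$.

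\begin{theorem}\label{thm:six}
The categories $\DQ_\fa(U)$ are stable under the operations of Section \ref{sec:ops}. For $\cV\in\DQ_\fa(U)$ the complex $E\cV$ is regular holonomic. Up to natural isomorphism, $\cQ$ takes $f_*,f_!,f^*,f^!,\DD,\ot,\mathcal Hom$ on these categories to $Rf_*,Rf_!,f^*,f^!,\DD,\ot,\RHom$, and $H^m$ to perverse cohomology.
\end{theorem}

\begin{theorem}\label{thm:equiv}
The functor $\cQ:\DQ_\fa(U)\to D^b_c(U)$ is fully faithful. For every arrangement $\cC$ it induces an equivalence $\DQ_\fa(\cC)\simeq D_\fa(\cC)$.
\end{theorem}

In particular the finite complex \eqref{hom} computes all groups $\operatorname{Ext}^m(\cQ\cV,\cQ\cW)$, with their Yoneda products.

\begin{theorem}\label{thm:small}
Let $|\cC|=n$ and $\varepsilon=(2n^2)^{-2N}$. Then $\cQ$ is fully faithful on quivers supported on $\cC$ whose exponents have modulus less than $\varepsilon$. Its essential image on these quivers contains every complex supported on the union of $\cC$ whose cohomology sheaves on the strata have constant residues with eigenvalues of modulus less than $\varepsilon(2n)^{-n(N+1)}$.
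\end{theorem}

\subsection{Applications}\label{sec:appl}

\begin{corollary}\label{cor:comb}
A bijection $\cC_1\to\cC_2$ of arrangements preserving inclusions in both directions and dimensions induces an exact equivalence $D_\fa(\cC_1)\simeq D_\fa(\cC_2)$. It commutes with $\ot$, $\RHom$, $\DD$, perverse cohomology, $R\Gamma$ and $R\Gamma_c$. It matches the constant sheaves of corresponding subspaces, and the cohomology sheaves of corresponding complexes are given by the same residues.
\end{corollary}

\begin{corollary}\label{cor:GM}
Let $f:U\to U'$ be linear and $\cV\in\DQ_\fa(\cC)$. Outside the proper subspaces of the form $fX$, $X\in\cC$, the sheaf $R^mf_*\cQ\cV$ has constant residues with eigenvalues in $\fa$. Its fiber is the $m$-th cohomology of $\bigoplus_{fX=U'}V_X$ with differential $\sum_{Y\subset X}A_{YX}$. Its residue along a hyperplane $H$ is induced by
$$\sum A_{ZY}A_{YX},\qquad fX=fZ=U',\quad fY=H,\quad Y\subset X,\quad c(Y,Z)=1 .$$
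\end{corollary}

\noindent{\it Example}. Take the Aomoto quiver of $\Omega=\sum a_i\omega_i$, where $\omega_i=d\log(t-z_i)$ and $a_i\in\fa$, and let $f$ forget $t$. The complex is $\CC\to\bigoplus\CC\omega_i$, $1\mapsto\Omega$. The residue along $z_i=z_j$ sends $\omega_i$ to $a_j(\omega_i-\omega_j)$, sends $\omega_j$ to $a_i(\omega_j-\omega_i)$, and kills the other $\omega_k$. This is the Jordan--Pochhammer system.

\begin{corollary}\label{cor:IC}
Let $\cC$ be the set of flats of a central hyperplane arrangement, $j:U^\circ\to U$ the inclusion, and $L$ a local system with constant residues whose eigenvalues lie in $\fa$. Let $\cA$ be its Aomoto quiver and $\mathcal I$ the subquiver generated by $\cA_U$. Then $\cQ\cA\simeq Rj_*L[N]$ and $\cQ\mathcal I\simeq j_{!*}(L[N])$.
\end{corollary}

The quiver $\mathcal I$ is the image of the quiver Shapovalov map. So Corollary \ref{cor:IC} and Example 1.3 recover, under condition \eqref{nonres}, the computation of intersection cohomology by flag forms in \cite{KV}.

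\begin{corollary}\label{cor:affine}
Let $t\in U^*$ be nonzero, $\mathbb A=\{t=1\}$, and $\cV,\cW\in\DQ_\fa(U)$. The groups $\operatorname{Ext}^m(\cQ\cV|_{\mathbb A},\cQ\cW|_{\mathbb A})$ are the cohomology of the quotient of \eqref{hom} by the summands with $X\cap Y\subset\ker t$.
\end{corollary}

This applies to any affine arrangement by passing to its cone. A connection with constant residues $B_H$ on an affine stratum extends to the cone with residue $-\sum B_H$ along $t=0$. The eigenvalues of this sum must then lie in $\fa$ as well.

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:pure}}
Morphisms without diagonal components form an ideal. It is nilpotent, since $d$ is additive along nonzero products and $d\le N$. If the $V_X$ are acyclic, choose contracting homotopies for them, forming a diagonal morphism $h$. Then $A*h+h*A$ is the identity plus a nilpotent. A null-homotopic automorphism makes $\cV$ contractible. This proves (i).

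Define the \emph{level} of $v\in V_X$ as $\deg v+\dim X$. The arrow $A_{YX}$ changes level by $1-d(X,Y)$. For adjacent $X,Y$ it anticommutes with the differentials, by \eqref{MC}. So the vectors of level less than $m$ and the cocycles of level $m$ span a subquiver $\tau_m$. In $\tau_m/\tau_{m-1}$, the part of level $m-1$ and the coboundaries of level $m$ form a subquiver with acyclic vertices. The quotient is $H^m\cV[-m]$, so (i) gives the last claim of (ii). The diagonal part of a closed morphism commutes with arrows between adjacent subspaces up to homotopy, and homotopic morphisms have homotopic diagonal parts. This gives functoriality.

Part (iii) follows from the exact cohomology sequence at each vertex, in which the maps into and out of the cone commute with the loops.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:theta}}
Let $A_I$ be the sum of all arrows inside $I$, an operator on $\bigoplus_{X\in I}V_X$. A common neighbour of distinct $X,Z\in I$ is between them, so it lies in $I$. By \eqref{MC}, the ordinary square $A_I^2$ is therefore diagonal, equal to $\bigoplus\Theta_X^I$. It commutes with $A_I$ and with the projections onto the $V_X$. So it commutes with every arrow and every loop inside $I$.

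Let $G$ be a generalized eigenspace of $\Theta^I_X$, with eigenvalue $\lambda$. The loops inside $I$ preserve $G$, and $\lambda\dim G$ is the sum of their traces on $G$. So $\lambda$ is a sum of at most $n$ arithmetic means of exponents. Hence $\lambda\in\fa$, respectively $|\lambda|\le n\rho$. The same holds for $J$, and $\Theta^I_X$ commutes with $\Theta^J_X$.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:step}}
By Lemma \ref{lem:pure} we may assume that $\cV$ is pure. By Lemma \ref{lem:theta} it suffices to write the operators in question as $\Theta^I-\Theta^J$. For $S_P$ take $I=[P,U]$, $J=[P,U']$ in case (R), and $I=[0,P]$, $J=[\CC\xi,P]$ in case (P).

The functor $F$ erases exactly the arrows from transversal to tangent subspaces. So the transversal vertices give a subquiver $\Psi$ of $F\cV$, and the tangent vertices give the quotient $\Phi$. Each is a shift of a pure quiver. The map $P\mapsto P'$ is an order isomorphism from tangent subspaces to subspaces of $U'$, so the loops of $\Phi$ are loops of $\cV$.

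Now consider $\Psi$ and adjacent subspaces $Z_1\subset Z_2$ of $U'$. The two loops of this pair have the same nonzero eigenvalues, so one of them suffices.

In case (R) take the loop at $Z_2$. A transversal $T_1$ with $T_1'=Z_1$ lies in exactly one transversal $T_2$ with $T_2'=Z_2$, namely $T_1+Z_2$. So the loop preserves each $V_{T_2}$. There it equals $\Theta^I-\Theta^J$ with $I=[Z_1,T_2]$, $J=[Z_2,T_2]$.

In case (P) take the loop at $Z_1$. A transversal $T_2$ with $T_2'=Z_2$ contains exactly one transversal $T_1$ with $T_1'=Z_1$, namely $T_2\cap p^{-1}Z_1$. So the loop preserves each $V_{T_1}$. There it equals $\Theta^I-\Theta^J$ with $I=[T_1,p^{-1}Z_2]$, $J=[T_1,p^{-1}Z_1]$.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:aomoto}}
The components of $\Omega\wedge\cdot$ and $\iota$ join adjacent flats. Flatness means $\Omega\wedge\Omega=0$, and $\iota$ is a derivation with square zero. Hence $(\Omega\wedge\cdot+\iota)^2=1\ot\sum B_H$. This operator is diagonal, which is \eqref{MC}. The loop at $X$ through $H$ is clearly $B_H$.

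For a flat $Y$, the part of $\cA$ on $[Y,X]$ is given by the same formulas for the hyperplanes containing $Y$. So $\Theta^{[Y,X]}=1\ot B_Y$, where $B_Y=\sum_{H\supset Y}B_H$. By Lemma \ref{lem:theta} at the vertex $X$, the operator $B_Y$ commutes with its summands. The trace argument then shows that its eigenvalues lie in $\fa$, respectively have modulus at most $|\cC|\rho$. For adjacent flats $Y\subset Z$, the loop at $Z$ through $Y$ is
$$\Theta_Z^{[Y,X]}-\Theta_Z^{[Z,X]}=1\ot(B_Y-B_Z),$$
a difference of commuting operators.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:K}}
A space with three subspaces is a direct sum of one-dimensional pieces and of planes with three distinct lines; this is the classification of representations of the quiver $D_4$. The maps $\varphi$ are multiplicative, and the left side of \eqref{triangle} is additive and nonnegative. So it suffices to compute $\varphi_{ZY}\varphi_{YX}$ on each piece.

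In dimension one there is nothing to check if $Y=X$ or $Y=Z$. Otherwise $X=Z$ and $Y$ is not between them. The composite has degree $2$ on a space lying in two consecutive degrees, so it vanishes. For three distinct lines in a plane, $Y$ is again not between $X$ and $Z$. The composite has degree $4$, while $\Lambda_X$ and $\Lambda_Z$ lie in degrees $-1,0,1$, so it vanishes.

A pair of subspaces is a sum of one-dimensional pieces. So $\varphi_{YX}\ne0$ by \eqref{dimone}.\hfill$\square$

\subsection{Proof of Proposition \ref{prop:pure}}
Filter $E\cV$ by the order of the differential operator minus the number of factors $df$. The maps $\delta$ and $r$ preserve this weight, and $g$ lowers it. Filter the associated graded complex further by $\dim X$, which removes the terms with $r$. What remains is the sum of the $V_X$ tensored with the Koszul resolutions of the coordinate rings of the $T^*_XU$. Its cohomology lies in degree $0$. The filtrations are exhaustive and bounded below, so the first two claims follow.

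The module $M=H^0E\cV$ is generated by the classes $[v\ot\omega]$, where $v\in V_X$ and $\omega$ is a top form on $X$. For $f\in X^\perp$, the differential of $v\ot\theta_f\omega$ expresses $f[v\ot\omega]$ through generators of larger subspaces. So on our open set all generators lie in the $\mathcal O$-span of those with $X=U$. For $v\in V_U$, $u\in V_H$, a vector $\xi$, and top forms $\omega$ on $U$ and $\eta$ on $H$, the relations include
$$(-1)^N\xi[v\ot\omega]=-\sum_H[A_{HU}v\ot(\iota_\xi\omega)|_H],\qquad
(-1)^Nf_H[u\ot\eta]=[A_{UH}u\ot df_H\wedge\eta].$$
Here $\iota_\xi$ is contraction of forms. Since $df_H\wedge\iota_\xi\omega=f_H(\xi)\omega$, we get
$$\xi[v\ot\omega]=-\sum_H\frac{f_H(\xi)}{f_H}\,[B_Hv\ot\omega].$$
So $M$ is generated there by $V_U$ over $\mathcal O$. An $\mathcal O$-coherent $D$-module is locally free, and the characteristic cycle shows that the rank is $\dim V_U$. Hence $M$ is the stated connection. The last claim follows by applying $E$ to the filtration $\tau_m$.\hfill$\square$

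\subsection{Proof of Proposition \ref{prop:dual}}
The claim about $\boxtimes$ is the multiplicativity of $K$ and $\varphi$.

Fix a volume form on $U$. For $a,b\in\Lambda_X$ let $\langle a,b\rangle$ be its coefficient in $g_{UX}(ab)$. This is a perfect pairing of degrees adding up to $2\dim X-N$. Under the graded transposition $\lambda\mapsto-(-1)^{\deg\lambda}\lambda T$ of odd operators $T$, multiplication by $dz_i$ goes to $-dz_i$. The derivation $\kappa_\xi$ goes to itself, because the coefficient vanishes on its image. Combined with $\partial_i\mapsto-\partial_i$, this shows that the transpose of \eqref{delta} is \eqref{delta}. So $\DD K_X\simeq K_X[2\dim X]$.

For $Y\subset X$, the identities $g_{XY}(b)a=g_{XY}(b\,r_{YX}a)$ and $g_{UX}g_{XY}=g_{UY}$ show that $g_{XY}$ and $r_{YX}$ are adjoint. So the transpose of $\varphi_{YX}$ is $\varphi_{XY}$. Tensoring with the $V_X^\vee$ gives the result.\hfill$\square$

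\subsection{Proof of Theorem \ref{thm:step}}

\subsubsection{A subspace of $\Lambda_X$}
Define an odd operator $u$ on $\Lambda_X$ by the table
$$\begin{array}{c|cc}
&X\text{ transversal}&X\text{ tangent}\\ \hline
\text{(R)}&dz\cdot&\theta_z\cdot\\
\text{(P)}&\kappa_\xi&\iota_\xi
\end{array}$$
Put $\Lambda^0_X=\ker u=\operatorname{im}u$ and $\Lambda_X^1=\Lambda_X/\Lambda^0_X$. The operator $u$ identifies $\Lambda^1_X$ with $\Lambda^0_X$. Up to shift, both are the algebra $\Lambda_{X'}$ formed in $U'$. Indeed, restriction identifies $\Lambda^1_X$ with it in case (R), and pull-back identifies it with $\Lambda^0_X$ in case (P).

Let $X,Y$ be adjacent. There is a decomposition $U=\CC\oplus U'$, compatible with $i$ or $p$, in which both subspaces split. The operator $u$ acts on the first tensor factor. By \eqref{dimone}, $\varphi_{YX}$ preserves $\Lambda^0$ and induces the following maps:
\begin{equation}\label{table}
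\begin{array}{l|cc}
&\text{on }\Lambda^0&\text{on }\Lambda^1\\ \hline
X,Y\text{ of the same type}&\varphi_{Y'X'}&\varphi_{Y'X'}\\
X\text{ tangent, }Y\text{ transversal}&1&0\\
X\text{ transversal, }Y\text{ tangent}&0&1
\end{array}
\end{equation}
In the last two rows $X'=Y'$.

\subsubsection{The morphism $\alpha$}
Fix coordinates with $z=z_1$, respectively $\xi=\partial_1$. Let $D'$ be the Weyl algebra of $U'$. In case (R) we have $D/zD=D'[y]$ with $y=\partial_1$, and right multiplications by $\partial_1,z_1$ act as $y,\,d/dy$. In case (P) we have $D/\xi D=D'[y]$ with $y=z_1$, and they act as $-d/dy,\,y$. Up to the shift in $F^D$, the complex $F^DK_X$ is $D'[y]\ot\Lambda_X$. Filter it by
$$G_k=D'y^k\ot\Lambda_X^0+\sum_{j<k}D'y^j\ot\Lambda_X,\qquad k\ge0 .$$

Write $\delta=\delta_1+\delta'$, where $\delta_1$ is the part of \eqref{delta} with $i=1$. The operator $\delta'$ preserves the degree in $y$ and anticommutes with $u$. On $D'\ot\Lambda^0_X$ and $D'\ot\Lambda^1_X$ it induces the differentials of the corresponding shifts of $K_{X'}$. For transversal $X$, the operator $\delta_1$ is $yu$ plus a term which lowers the degree in $y$ and preserves $\Lambda_X^0$. For tangent $X$ it is $\pm(d/dy)u'$. Here $u'=\kappa_{\partial_1}$ in case (R) and $u'=dz_1$ in case (P), so that $uu'+u'u=1$.

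It follows that the $G_k$ are subcomplexes, and that $G_0$ is a shift of $K_{X'}$. After the shift in $F^D$, it is $K_{X'}[-2]$ for transversal $X$ in case (R), and $K_{X'}$ otherwise. These are the shifts of Section \ref{sec:ops}, and the first column of \eqref{table} is the rule by which $F$ keeps arrows. Since adjacent pairs generate $\cE(U)$, the inclusion of $G_0$ is natural on all of $\cE(U)$. Tensoring with the $V_X$ gives $\alpha$.

\subsubsection{The other graded pieces}
The quivers for which $\alpha$ is a quasi-isomorphism form a triangulated subcategory. By Lemma \ref{lem:pure} we may therefore assume that $\cV$ is pure. The subspaces $\bigoplus V_X\ot G_k$ give an exhaustive filtration of $F^DE\cV$. We must show that its $k$-th graded piece is acyclic for $k\ge1$.

This piece is a sum of finite-dimensional graded spaces tensored with complexes $K_{X'}$. By \eqref{table} and the description of $\delta_1$, all other components of its differential are linear maps tensored with some $\varphi_{Y'X'}$. By Lemma \ref{lem:K}, they satisfy \eqref{MC}. So the piece is $E\mathcal G$ for a quiver $\mathcal G$ on $U'$.

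Take $Z\subset U'$. Let $P$ be the tangent subspace with $P'=Z$, and put $\Psi_Z=\bigoplus V_T$, summed over transversal $T$ with $T'=Z$. The complex $\mathcal G_Z$ is
$$y^{k-1}\Psi_Z\oplus y^kV_P\ \xrightarrow{\ \left(\begin{smallmatrix}\pm1&b\\ a&\pm k\end{smallmatrix}\right)\ }\ y^k\Psi_Z\oplus y^{k-1}V_P,\qquad a=(A_{PT}),\quad b=(A_{TP}).$$
The sign in the upper left corner is the same for all $T$, since they have the same dimension. As $ab=S_P$, the matrix is invertible when neither $k$ nor $-k$ is an eigenvalue of $S_P$. By Lemma \ref{lem:pure}(i), $\mathcal G$ is contractible, and so is $E\mathcal G$.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:six}}
Duality changes exponents only by a sign, and the exponents of $\cV\boxtimes\cW$ come from the factors. Every linear map is a composite of projections along lines and inclusions of hyperplanes. For these, $i_*$ and $p^!$ are external products with one-vertex quivers on $\CC$, and the same description holds for $D$-modules. The functors $i^!$ and $p_*$ are elementary steps. Since $\fa$ contains no nonzero integer, Proposition \ref{prop:step} and Theorem \ref{thm:step} apply at each step. So $f_*$ and $f^!$ preserve exponents in $\fa$, and $E$ takes them to the direct image and to $f^\dagger$.

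Let $\cV$ be supported on an arrangement $\cC$. By Proposition \ref{prop:pure}, $E\cV$ is holonomic and supported on the union of $\cC$. For the inclusion $i_X$ of $X\in\cC$ we have $i_X^\dagger E\cV\simeq E(i_X^!\cV)$. On $X^\circ$ its cohomology modules are connections \eqref{conn}, which are regular. By the local cohomology triangles, $E\cV$ is an iterated extension of direct images of these restrictions. So it is regular.

The Riemann--Hilbert correspondence and Proposition \ref{prop:dual} now give the claim for $f_*,f^!,\DD,\boxtimes$. The other operations are expressed through these by the same formulas for quivers and for sheaves. In particular $\RHom(\mathcal F_1,\mathcal F_2)\simeq\Delta^!(\DD\mathcal F_1\boxtimes\mathcal F_2)$ for constructible complexes. The claim about $H^m$ is in Proposition \ref{prop:pure}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm:equiv}}

\subsubsection{Full faithfulness}
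Let $\pi:U\to0$. As a graded space,
$$\pi_*\Delta^!(\DD\cV\boxtimes\cW)=\bigoplus_{X,Y}V_X^\vee\ot W_Y[-2c(X,Y)].$$
Apply the degree rule on the summand $(X,Y)$. A map $W_Y\to W_Z$ is kept exactly when $c(X,Y)+c(Y,Z)=c(X,Z)$. The transpose of $A_{XZ}$ is kept exactly when $c(Z,X)+c(X,Y)=c(Z,Y)$. So this is the complex \eqref{hom}, and morphisms out of $\cW$ act on it by composition. By Theorem \ref{thm:six} we obtain isomorphisms
$$\eta:\Hom_{\DQ(U)}(\cV,\cW)\longrightarrow\Hom_{D^b_c(U)}(\cQ\cV,\cQ\cW),$$
natural in $\cW\in\DQ_\fa(U)$.

Put $s=\eta(\mathrm{id}_\cV)$. By naturality $\eta(\psi)=\cQ(\psi)s$. Taking $\cW=\cV$, we see that $s$ has a left inverse in the finite-dimensional algebra $\operatorname{End}\cQ\cV$. So $s$ is invertible, and $\psi\mapsto\cQ(\psi)$ is bijective.

\subsubsection{The essential image}
Let $\cV\in\DQ_\fa(\cC)$ and $X\in\cC$. Then $\cQ\cV|_X\simeq\cQ(i_X^*\cV)$, and the quiver $i_X^*\cV$ is supported on members of $\cC$ and has exponents in $\fa$. By Proposition \ref{prop:pure}, $\cQ\cV\in D_\fa(\cC)$.

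By full faithfulness, the essential image of $\DQ_\fa(\cC)$ is closed under shifts and cones. We show by induction on $|\cC|$ that it contains $D_\fa(\cC)$. The empty case is trivial. Let $X$ be maximal in $\cC$. Then $X^\circ$ is open in the union of $\cC$. Let $j$ be its inclusion and $i$ that of the complement. For $\mathcal F\in D_\fa(\cC)$ consider the triangle
$$j_!j^*\mathcal F\longrightarrow\mathcal F\longrightarrow i_*i^*\mathcal F\longrightarrow .$$
The third term lies in $D_\fa(\cC\setminus\{X\})$, hence in the image. So $\mathcal F$ is in the image if and only if $j_!j^*\mathcal F$ is.

Let $L$ be a local system on $X^\circ$ with constant residues whose eigenvalues lie in $\fa$, and let $\cA$ be its Aomoto quiver. By Propositions \ref{prop:aomoto} and \ref{prop:pure}, $\cA\in\DQ_\fa(\cC)$ and $j^*\cQ\cA\simeq L[\dim X]$. Taking $\mathcal F=\cQ\cA$ shows that $j_!L$ is in the image. For general $\mathcal F$, the complex $j_!j^*\mathcal F$ is an iterated extension of shifts of such sheaves.\hfill$\square$

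\subsection{Proof of Theorem \ref{thm:small}}
We repeat the last two proofs with bounds. An elementary step does not increase the number of subspaces in the support. Regularity of $E\cV$, and the computation of $\cQ\cV|_X$, use at most $N$ steps on quivers with at most $n$ subspaces. Full faithfulness uses $2N$ steps starting from $\DD\cV\boxtimes\cW$, which has at most $n^2$ subspaces. By Proposition \ref{prop:step}, every eigenvalue of every $S_P$ that occurs has modulus less than $(2n^2)^{2N}\varepsilon=1$. So Theorem \ref{thm:step} applies at each step.

Put $C=(2n)^{N+1}$. Let the residues of $L$ have eigenvalues of modulus at most $\rho$. Then the exponents of $\cA$, and of its restrictions to the members of $\cC$, have modulus at most $C\rho$. So the induction above works for $k\le n$ subspaces with the bound $\varepsilon C^{-k}$. By Lemma \ref{lem:pure}(iii), taking cones keeps the exponents below $\varepsilon$.\hfill$\square$

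\subsection{Proof of Corollaries \ref{cor:comb}--\ref{cor:affine}}
The order on $\cC$ determines intersections, so together with the dimensions it determines $c$. The category $\DQ_\fa(\cC)$ involves nothing else. The same is true of $\ot$, $\mathcal Hom$, $\DD$, $H^m$, $\pi_*$, $\pi_!$, and of $i_X^*$ for $X\in\cC$. So Corollary \ref{cor:comb} follows from Theorems \ref{thm:six} and \ref{thm:equiv}. Corollary \ref{cor:GM} is Proposition \ref{prop:pure} applied to $f_*\cV$.

For Corollary \ref{cor:IC}, let $H$ be a hyperplane of the arrangement and $Y\subset H$ a flat. The complex $(i_H^!\cA)_Y$ is $W$ tensored with the map $OS_Y\to\bigoplus OS_T$ induced by $\iota$, where $T$ runs over flats with $T\not\subset H$, $T\cap H=Y$. Multiplication by $\omega_H$ is inverse to this map. Indeed $\iota\omega_H+\omega_H\iota=1$, and $\omega_H$ kills $OS_Z$ for $Z\subset H$ and has image in the sum of these spaces. So $i_H^!\cQ\cA=0$ for all $H$, which means that $\cQ\cA\simeq Rj_*L[N]$.

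The complex $j_!L[N]$ is perverse and lies in $D_\fa(\cC)$, so it comes from a pure quiver. Its map to $Rj_*L[N]$ comes from a morphism of pure quivers, which for degree reasons is diagonal. As $\cQ$ is exact on pure quivers, $j_{!*}(L[N])\simeq\cQ\mathcal J$ for a subquiver $\mathcal J\subset\cA$ with $\mathcal J_U=\cA_U$. Then $\mathcal I\subset\mathcal J$, and $\cQ(\mathcal J/\mathcal I)$ is a quotient of the intermediate extension supported on the hyperplanes. It is therefore zero, and $\mathcal J=\mathcal I$.

For Corollary \ref{cor:affine}, put $\mathcal F=\RHom(\cQ\cV,\cQ\cW)$. All strata are invariant under dilations. So over a small disc around $t=1$, the complexes $\cQ\cV$ and $\cQ\cW$ are pulled back from $\mathbb A$ by $x\mapsto x/t(x)$. The required groups are thus the cohomology of the stalk of $Rt_*\mathcal F$ at $1$. Apply Corollary \ref{cor:GM} to $t$ and the quiver $\mathcal Hom(\cV,\cW)$. The resulting complex consists of the summands of \eqref{hom} with $t(X\cap Y)=\CC$, with the induced differential.\hfill$\square$

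\begin{thebibliography}{GGM}

\bibitem[AH]{AH} S. Adachi, K. Hiroe, \emph{Middle convolution for affine hyperplane arrangements and Aomoto realizability}, arXiv:2601.00544.

\bibitem[AI]{AI} Y. Asao, S. O. Ivanov, \emph{Magnitude homology is a derived functor}, arXiv:2402.14466.

\bibitem[BK]{BK} A. Bondal, M. Kapranov, \emph{Enhanced triangulated categories}, Mat. Sb. 181 (1990), 669--683.

\bibitem[CG]{CG} N. Chriss, V. Ginzburg, \emph{Representation Theory and Complex Geometry}, Birkh\"auser, 1997.

\bibitem[DP]{DP} C. De Concini, C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995), 459--494.

\bibitem[ESV]{ESV} H. Esnault, V. Schechtman, E. Viehweg, \emph{Cohomology of local systems on the complement of hyperplanes}, Invent. Math. 109 (1992), 557--561; erratum, 112 (1993), 447.

\bibitem[GGM]{GGM} A. Galligo, M. Granger, Ph. Maisonobe, \emph{$\mathcal D$-modules et faisceaux pervers dont le support singulier est un croisement normal}, Ann. Inst. Fourier 35 (1985), 1--48.

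\bibitem[GM]{GM} M. Goresky, R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem[Ha]{Ha} Y. Haraoka, \emph{Middle convolution for completely integrable systems with logarithmic singularities along hyperplane arrangements}, Adv. Stud. Pure Math. 62 (2012), 109--136.

\bibitem[HTT]{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-Modules, Perverse Sheaves, and Representation Theory}, Birkh\"auser, 2008.

\bibitem[Kh]{Kh} S. Khoroshkin, \emph{$D$-modules over arrangements of hyperplanes}, Comm. Algebra 23 (1995), 3481--3504.

\bibitem[KhS]{KhS} S. Khoroshkin, V. Schechtman, \emph{Non-resonance $D$-modules over arrangements of hyperplanes}, arXiv:math/9801134.

\bibitem[KS]{KS} M. Kapranov, V. Schechtman, \emph{Perverse sheaves over real hyperplane arrangements}, Ann. of Math. 183 (2016), 619--679.

\bibitem[KV]{KV} S. Khoroshkin, A. Varchenko, \emph{Quiver $D$-modules and homology of local systems over an arrangement of hyperplanes}, arXiv:math/0510451.

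\bibitem[M]{M} B. Mladenov, \emph{Formality of differential graded algebras and complex Lagrangian submanifolds}, arXiv:2007.05498; \emph{Differential graded categories in holomorphic symplectic geometry}, arXiv:2604.06630.

\bibitem[R]{R} G. Rybnikov, \emph{On the fundamental group of the complement of a complex hyperplane arrangement}, Funct. Anal. Appl. 45 (2011), 137--148.

\bibitem[Su]{Su} A. Suciu, \emph{Profinite completions and cohomology jump loci}, arXiv:2609.38675.

\bibitem[SV]{SV} V. Schechtman, A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991), 139--194.

\bibitem[Y]{Y} S. Yuzvinsky, \emph{Small rational model of subspace complement}, arXiv:math/9806143.

\bibitem[Z]{Z} S. Zapf, \emph{Quiver $\mathcal D$-modules and the Riemann--Hilbert correspondence}, arXiv:1505.05103.

\end{thebibliography}
\end{document}
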